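\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}
\title{Heavy tails, memory and the exact variability of the order parameter in natural time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known relation between the variability $\beta$ of the natural time
variance $\kappa_1$ and the correlations between events is truncated at
second order. We show that covariances cannot determine $\beta$, and
obtain an exact relation for stable energies with a Gutenberg-Richter
tail, valid for any correlations and any window length. For long
windows, strongly mixing correlations drop out and
$\beta^2=(3-2b)(6-b)/(15b)$, where $b$ is the Gutenberg-Richter
exponent. For a renewal model with long-range correlations we find
$\beta$ in closed form and prove that, at fixed $b$, it decreases
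strictly from this value to zero as the memory grows. We also show that
the fluctuation relation proposed for $\beta$ is asymptotically obeyed
by independent magnitudes, for every threshold in the central range of
$\beta$.
\end{abstract}
\maketitle

A time series can be self-similar because its increments have heavy
tails, because it has a long memory, or for both reasons. Telling these
causes apart is a central task of natural time analysis
\cite{NAT02,BOOK}. For earthquakes, the heavy tail is the
Gutenberg-Richter (GR) law, and the memory resides in the correlations
between magnitudes. The variance $\kappa_1$ of natural time serves as an
order parameter of seismicity \cite{NAT05}, and its relative
fluctuations are measured by the variability $\beta$ \cite{EPL10}.
Minima of $\beta$ have been reported before major earthquakes in
California \cite{EPL12} and Japan \cite{PNAS13}, and have been
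associated with long-range magnitude correlations \cite{JGR14}.

What fixes the value of $\beta$ is only partly understood. Its
dependence on the GR exponent $b$ was computed numerically for
uncorrelated events in Ref.~\cite{NHESS}. Sarlis, Varotsos and Skordas
\cite{SVS} then expressed $\beta$ through the covariances of the
normalized energies, discarding the moments of third and fourth order.
They also used the fluctuation theorem \cite{ECM,GC} to select a
threshold for its minima. We know of no later analytical treatment that
restores the discarded terms.

Several tools for doing so exist in probability theory. Heavy-tailed
variables divided by their sum have Poisson-Dirichlet statistics
\cite{PY,DER,PIT}. Means \cite{JLP} and, very recently, variances
\cite{DF} of the associated random measures have been studied for atoms
placed independently, which corresponds here to uncorrelated events.
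Ratios of sums and norms of weakly dependent heavy-tailed series are
treated in Ref.~\cite{MMW}, and stable processes with long memory in
Refs.~\cite{RS,OS}.

The present paper has two aims. The main one is to find $\beta$ exactly
for \emph{correlated} heavy-tailed energies, with the roles of $b$ and
of the memory separated. The second is to establish what the fluctuation
relation implies for $\beta$. All proofs are given in the Appendix.

Consider $l$ consecutive events of energies $Q_k\propto10^{1.5M_k}$,
where $M_k$ is the magnitude. With $\chi_k=k/l$ and
$p_k=Q_k/\sum_{j=1}^lQ_j$, one defines
\begin{equation}
\kappa_1=\sum_{k=1}^lp_k\chi_k^2-\Big(\sum_{k=1}^lp_k\chi_k\Big)^2,
\qquad \beta=\frac{\sigma}{\mu},
\end{equation}
where $\mu>0$ and $\sigma$ are the mean and the standard deviation of
$\kappa_1$. We write $\E$ for the ensemble average. In an ergodic series
it equals the average over a window sliding through $W\to\infty$ events.
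The GR law reads $\Pr(Q_k>x)\propto x^{-\alpha}$ with
\begin{equation}
\alpha=2b/3 .
\end{equation}
We assume $0<\alpha<1$, i.e., $b<1.5$.

For independent energies and large $l$, the relation of Ref.~\cite{SVS}
becomes
\begin{equation}\label{old}
\beta^2\approx\frac{v(4/5-v)}{(1-v)^2},\qquad v=l\,\Var(p_k).
\end{equation}
Under the GR law $v\to1-\alpha$, so the fluctuations of $p_k$ are not
small, and the right hand side is even negative for $b<0.3$. Moreover,
\emph{no} expression in the means and covariances of the $p_k$ can be
exact. Compare three kinds of long window: (i) three equal events at
random positions carry all the energy; (ii) the magnitudes are
independent with $b=1$; (iii) one event at a random position carries the
fraction $1/\sqrt3$, and the other events share the rest equally. All
three have $v\to1/3$, hence the same means and, to leading order, the
same covariances. Equation~(\ref{old}) gives $\beta=0.59$ for each. The
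true values are $0.77$, $0.58$ and $0.33$.

To describe the correlations fully, we regard the window as a
superposition of independent sources,
\begin{equation}\label{stable}
Q_k=\sum_i\varepsilon_i\,\nu^{(i)}_k,\qquad k=1,\ldots,l .
\end{equation}
The source energies $\varepsilon_i$ form a Poisson process, in which the
mean number above $x$ is proportional to $x^{-\alpha}$. The
\emph{profiles} $\nu^{(i)}$ are independent copies of a random vector
$\nu$ with $\nu_k\ge0$ and $\sum_k\nu_k=1$, and are independent of the
$\varepsilon_i$. The law of $\nu$ is arbitrary, and it carries all the
correlations. Every nonnegative strictly $\alpha$-stable vector has the
form (\ref{stable}), the law of $\nu$ being its normalized spectral
measure \cite{ST}. Let $\bar\chi=\sum_k\nu_k\chi_k$ be the center of a
profile, and let
\begin{equation}
\xi=\bar\chi-\E\bar\chi,\qquad w=\sum_k\nu_k(\chi_k-\bar\chi)^2
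\end{equation}
be its displacement and its spread.

\begin{widetext}
Our main result is that, for every $l$, every $0<\alpha<1$ and every law
of $\nu$,
\begin{equation}\label{main}
\beta^2=(1-\alpha)\,
\frac{\Var\left(w+\frac{\alpha}{2}\xi^2\right)
+\frac{\alpha(2-\alpha)}{12}\left[\E\xi^4+3(\E\xi^2)^2\right]}
{\left(\E w+\alpha\,\E\xi^2\right)^2}.
\end{equation}
No term has been neglected, and the right hand side is manifestly
nonnegative.
\end{widetext}

For independent, identically distributed stable energies, each profile
occupies one uniformly chosen event. Then $w=0$, and Eq.~(\ref{main})
gives
\begin{equation}\label{iid}
\beta^2=\frac{1-\alpha}{5\alpha}\left[4-\alpha-\frac{2(1+\alpha)}{l^2-1}\right].
\end{equation}

The large $l$ limit of Eq.~(\ref{iid}) holds far more generally. Take
any stationary series that is strongly mixing in Rosenblatt's sense, at
any rate. Suppose that $(Q_1+\cdots+Q_l)/a_l$ converges to a one-sided
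$\alpha$-stable law, with $a_l$ regularly varying of index $1/\alpha$.
This is the case for independent GR magnitudes, and for many series in
which large events cluster \cite{DH}. Then, as $l\to\infty$,
\begin{equation}\label{short}
\beta^2\to\beta_{\rm sr}^2\equiv\frac{(1-\alpha)(4-\alpha)}{5\alpha}
=\frac{(3-2b)(6-b)}{15b}.
\end{equation}
Hence \emph{short-range correlations, however strong, leave no trace in
$\beta$ for long windows}. For $b=1$ we have
$\beta_{\rm sr}=1/\sqrt3$. The ratio of Eq.~(\ref{old}) to
$\beta_{\rm sr}^2$ is $(5\alpha-1)/[\alpha(4-\alpha)]$. It equals $6/11$
at $b=0.5$, tends to $4/3$ as $b\to1.5$, and happens to pass through
unity at $b\approx0.93$. The truncation is therefore accurate near $b=1$
because of an accidental cancellation.

Long-range correlations do leave a trace. We use the model of
Refs.~\cite{RS,OS}, in which each source contributes repeatedly to the
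series at the epochs of a renewal process (see Appendix, Sec.~4). The
distribution of a single $Q_k$ does not depend on the renewal process,
while large events are correlated according to
\begin{equation}\label{un}
\lim_{x\to\infty}\Pr(Q_{k+n}>x\,|\,Q_k>x)=u_n\sim n^{-(1-\gamma)}.
\end{equation}
Here $0<\gamma<1$ is the memory exponent, and a slowly varying factor is
allowed in $u_n$.

\begin{widetext}
As $l\to\infty$, the variability of this model tends to a limit that
depends only on $\alpha$ and $\gamma$:
\begin{equation}\label{long}
\beta^2(\alpha,\gamma)=\frac{1-\alpha}{D^2}
\left[\frac{1+\alpha}{10}\,\frac{N(N+1)}{(N+2)(N+3)}\,r
+\frac{\alpha(1-\alpha)}{2}V^2-UD\right],
\end{equation}
where
\begin{gather}
N=2-(1-\alpha)\gamma,\qquad U=(1+\alpha)\gamma(2+\alpha\gamma),\qquad
V=(1-\gamma)[6+(1+\alpha)\gamma],\nonumber\\
D=U+\alpha V=6\alpha+(1-\alpha)(2-\alpha)\gamma,\\
r=360\alpha+(288-270\alpha+78\alpha^2)\gamma+5\alpha(29-6\alpha+\alpha^2)\gamma^2
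+(42\alpha^2+30\alpha-48)\gamma^3-5\alpha(1-\alpha^2)\gamma^4 .\label{r}
\end{gather}
The limit is the same if the energies are transformed monotonically so
that they obey the GR law exactly. For each $\alpha$, the function
$\beta(\alpha,\gamma)$ \emph{decreases strictly} with $\gamma$, from
$\beta(\alpha,0)=\beta_{\rm sr}$ to $\beta(\alpha,1)=0$.
\end{widetext}

In this model, therefore, every value $0<\beta<\beta_{\rm sr}$
corresponds to exactly one memory exponent (see Table~\ref{tab}). A
growth of the memory lowers $\beta$ without any change of $b$. This
supplies a solvable mechanism for the association reported in
Ref.~\cite{JGR14}.

\begin{table}
\caption{The variability for long windows. The second column is the
truncated value for independent magnitudes. The remaining columns are
evaluated from Eqs.~(\ref{short}) and (\ref{long}).}\label{tab}
\begin{tabular}{cccccc}
\hline
$b$ & Eq.~(\ref{old}) & $\beta_{\rm sr}$ & $\gamma=1/4$ & $\gamma=1/2$ & $\gamma=3/4$\\
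\hline
0.75 & 0.77 & 0.84 & 0.70 & 0.56 & 0.38\\
1.00 & 0.59 & 0.58 & 0.50 & 0.40 & 0.28\\
1.20 & 0.43 & 0.40 & 0.35 & 0.28 & 0.20\\
\hline
\end{tabular}
\end{table}

Equations~(\ref{short}) and (\ref{long}) are limits, and we claim no
rate of convergence. At the lengths $l=6$ to $40$ used in practice,
Eq.~(\ref{main}) is exact for stable energies. For independent or
shuffled energies with \emph{any} distribution, the exact result for
$l\ge4$ is
\begin{equation}\label{exch}
1+\beta^2=\frac{12(2l^2-3)\,C_*+(l-1)(5l+6)\,C_4}{5l(l+1)\,C_2^2}.
\end{equation}
Here $C_2=\E\sum'p_ip_j$, $C_4=\E\sum'p_ip_jp_mp_n$ and
$C_*=\E\sum p_i^2(1-p_i)^2$, with primes denoting sums over distinct
indices. When several lengths are pooled, $1+\beta^2$ is the average of
$\mu_l^2(1+\beta_l^2)$ over $l$, divided by the square of the average of
$\mu_l$.

We now turn to the fluctuation theorem. Let $\beta_W$ be the variability
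of the $35W$ values of $\kappa_1$ obtained from the $l=6,\ldots,40$
events preceding each of $W$ successive events. In Ref.~\cite{SVS} a
threshold $\beta_0$ was chosen by fitting
\begin{equation}\label{ft}
\frac{\Pr(\beta_W-\beta_0=A)}{\Pr(\beta_W-\beta_0=-A)}=e^{\tau'A}.
\end{equation}
It is known that Gaussian fluctuations can imitate such a relation
\cite{AUM,ZAM}, and this is what happens for independent, identically
distributed energies with unbounded support. Such a series is
statistically reversible, so it produces no entropy. We prove that
$\beta_W$ is then asymptotically Gaussian, with a center $\beta_*$ and a
width $s_W=s/\sqrt W$, where $s>0$. For \emph{every} fixed $z$, the
threshold $\beta_0=\beta_*-zs_W$ consequently satisfies Eq.~(\ref{ft})
in the limit of large $W$ and narrow bins, for $A$ of order $s_W$, with
\begin{equation}\label{slope}
\tau'=2z/s_W,\qquad \Pr(\beta_W<\beta_0)\to\Phi(-z).
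\end{equation}
Here $\Phi$ is the standard normal distribution function. To this order,
Eq.~(\ref{ft}) neither selects a threshold nor indicates
irreversibility. Its slope measures how often the threshold is crossed
by chance.

In summary, Eq.~(\ref{main}) replaces the second order relation between
$\beta$ and the correlations by an exact one, for stable energies with
arbitrary dependence. For long windows it yields a reference level
$\beta_{\rm sr}$ that is fixed by $b$ alone and cannot be lowered by
short-range correlations, whereas long memory lowers it according to
Eq.~(\ref{long}). We have analyzed no catalog, and we make no claim on
whether the observed minima are precursory.

\appendix*
\begin{widetext}
\section{Derivation of the variability $\beta$ in the presence of heavy tails and correlations}

Throughout, $(x)_n=x(x+1)\cdots(x+n-1)$ and $(x)_0=1$.

\subsection{The mean value and the standard deviation for arbitrary correlations}

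Equation~(\ref{stable}) gives $p_k=\sum_iP_i\nu_k^{(i)}$. The weights
$P_i=\varepsilon_i/\sum_j\varepsilon_j$ are independent of the profiles
and have the Poisson-Dirichlet law with parameters $(\alpha,0)$. For
positive integers $n_1,\ldots,n_k$ with sum $n$, this law satisfies
\cite{PY,PIT}
\begin{equation}\label{eppf}
\E\,{\sum}'P_{i_1}^{n_1}\cdots P_{i_k}^{n_k}
=\frac{\alpha^{k-1}(k-1)!}{(n-1)!}\prod_{j=1}^k(1-\alpha)_{n_j-1}.
\end{equation}
Measure natural time from $\E\bar\chi$. The first two moments of a
profile are then $\xi$ and $a=w+\xi^2$, so that
\begin{equation}
\kappa_1=\Theta-\Xi^2,\qquad \Theta=\sum_iP_ia_i,\qquad \Xi=\sum_iP_i\xi_i .
\end{equation}
It follows that
\begin{equation}\label{four}
\sigma^2=\Var\,\Theta-(\E\Xi^2)^2-2\,\Cov(\Theta,\Xi^2)+\E\Xi^4 .
\end{equation}
The first two terms are those retained in Ref.~\cite{SVS}.

The variables $a_i-\E a$ and $\xi_i$ are centered, and different sources
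are independent. A product of these variables therefore has zero mean
whenever some index $i$ occurs only once. Using Eq.~(\ref{eppf}) for the
remaining products, we find
\begin{gather}
\Var\,\Theta=(1-\alpha)\Var\,a,\qquad \E\Xi^2=(1-\alpha)\E\xi^2,\qquad
\Cov(\Theta,\Xi^2)=\frac{(1-\alpha)(2-\alpha)}{2}\Cov(a,\xi^2),\nonumber\\
\E\Xi^4=\frac{(1-\alpha)(2-\alpha)(3-\alpha)}{6}\E\xi^4
+\frac{\alpha(1-\alpha)^2}{2}(\E\xi^2)^2 .
\end{gather}
Substitution of $a=w+\xi^2$ gives
\begin{equation}\label{musig}
\mu=\E w+\alpha\E\xi^2,\qquad
\frac{\sigma^2}{1-\alpha}=\Var\,w+\alpha\,\Cov(w,\xi^2)
+\frac{\alpha(1+\alpha)}{6}\E\xi^4+\frac{\alpha(1-\alpha)}{2}(\E\xi^2)^2 .
\end{equation}
Completing the square in the first two terms of $\sigma^2$ proves
Eq.~(\ref{main}).

If the profile occupies one uniformly chosen event, then $w=0$,
$\E\xi^2=(l^2-1)/(12l^2)$ and
$\E\xi^4/(\E\xi^2)^2=9/5-12/[5(l^2-1)]$. This proves Eq.~(\ref{iid}).

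\subsection{Independent or shuffled energies}

Write $\kappa_1=\frac12\sum'p_ip_j\Delta_{ij}$ with
$\Delta_{ij}=(i-j)^2/l^2$. When the $p_k$ are exchangeable, the mean of
a product of them depends only on which indices coincide. Each
coefficient may thus be replaced by its average over distinct indices,
which we denote by an overline. The unrestricted sums are
\begin{equation}
\sum_{i,j}(i-j)^2=\frac{l^2(l^2-1)}{6},\qquad
\sum_{i,j}(i-j)^4=\frac2l\sum_{i,j,m}(i-j)^2(i-m)^2=\frac{l^2(l^2-1)(2l^2-3)}{30}.
\end{equation}
Removing the terms with coinciding indices, we obtain
\begin{equation}
\overline{\Delta_{ij}}=\frac{l+1}{6l},\qquad
\overline{\Delta_{ij}^2}=2\,\overline{\Delta_{ij}\Delta_{im}}=\frac{(l+1)(2l^2-3)}{30l^3},\qquad
\overline{\Delta_{ij}\Delta_{mn}}=\frac{(l^2-1)(5l+6)}{180l^3}.
\end{equation}
In $\kappa_1^2$, two ordered pairs can share both indices in two ways
and one index in four ways. Also,
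$\sum'p_i^2p_j^2+\sum'p_i^2p_jp_m=\sum p_i^2(1-p_i)^2$. Hence
\begin{equation}
\mu=\frac{l+1}{12l}\,C_2,\qquad
\E\kappa_1^2=\frac12\,\overline{\Delta_{ij}^2}\;C_*
+\frac14\,\overline{\Delta_{ij}\Delta_{mn}}\;C_4 ,
\end{equation}
which proves Eq.~(\ref{exch}).

For independent energies with $\varphi(t)=\E e^{-tQ}$, the identity
$x^{-n}=\int_0^\infty t^{n-1}e^{-tx}dt/(n-1)!$ reduces the three
constants to single integrals:
\begin{equation}
C_2=l(l-1)\int_0^\infty t\,\varphi'^2\varphi^{l-2}dt,\qquad
C_*=\frac l6\int_0^\infty t^3\varphi''\,(\varphi^{l-1})''dt,\qquad
C_4=4\binom l4\int_0^\infty t^3\varphi'^4\varphi^{l-4}dt .
\end{equation}

For large $l$, Eq.~(\ref{exch}) becomes
$1+\beta^2=(24C_*/5+C_4)/C_2^2$. In example (i) of the main text,
$C_2=2/3$, $C_*=4/27$ and $C_4=0$, so $\beta^2=3/5$. In example (iii),
with $P=1/\sqrt3$, we have $C_2=1-P^2$, $C_*=P^2(1-P)^2$ and
$C_4=(1-P)^3(1+3P)$, so $\beta=2P/[\sqrt5(1+P)]$. Example (ii) is
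covered by Eq.~(\ref{short}).

\subsection{The variability under short-range correlations}

Let $Z$ be the stable limit of $(Q_1+\cdots+Q_l)/a_l$. By stationarity
and the regular variation of $a_l$, the energy of $tl+o(l)$ consecutive
events, divided by $a_l$, converges in law to $t^{1/\alpha}Z$.

Fix $J$ and cut the window into $J$ equal blocks. Delete the last
$\lfloor\delta l\rfloor$ events of each block, where $0<\delta<1/J$. The
shortened blocks are separated by gaps that grow without bound, so
strong mixing makes their energies asymptotically independent. Each
deleted energy, divided by $a_l$, converges in law to
$\delta^{1/\alpha}Z$, which vanishes as $\delta\to0$. The $J$ full block
energies, divided by $a_l$, therefore converge jointly to independent
copies of $J^{-1/\alpha}Z$.

Now move every event to the end of its block. Each distance
$|\chi_i-\chi_j|$ changes by at most $1/J$, and so does
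$\kappa_1=\frac12\sum p_ip_j(\chi_i-\chi_j)^2$. The modified $\kappa_1$
is a bounded continuous function of the block energies. Its first two
moments thus converge to those for $J$ independent stable energies,
which were found in Sec.~1. Letting $J\to\infty$ gives $\mu\to\alpha/12$
and Eq.~(\ref{short}).

\subsection{The profile under long-range correlations}

Let $\tau$ be a positive integer waiting time, and $u_n$ the probability
of a renewal $n$ steps after a given one, with $u_0=1$. We assume that
$u_n$ is regularly varying of index $\gamma-1$. The stationary renewal
measure $\Lambda$ assigns to the set $R=\{k_1<\cdots<k_n\}$ of renewals
in the window the weight
\begin{equation}\label{Lam}
\Lambda(R)=\Pr(\tau\ge g_0)\,\Pr(\tau\ge g_n)\prod_{i=1}^{n-1}\Pr(\tau=g_i),
\end{equation}
where $g_0=k_1$, $g_i=k_{i+1}-k_i$ and $g_n=l+1-k_n$. The total weight
of the sets containing given points $j_1\le\cdots\le j_q$ is
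$\prod_iu_{j_{i+1}-j_i}$. In particular, it is $1$ for a single point.

The sources are the points $(x,R)$ of a Poisson process of intensity
$\alpha x^{-1-\alpha}dx\,\Lambda(dR)$, and each adds $x$ to $Q_k$ for
all $k\in R$. The series is stationary and obeys Eq.~(\ref{un}). It is
ergodic because $u_n\to0$ \cite{RZ}. A source releases the energy
$\varepsilon=nx$ in the window. Equation~(\ref{stable}) therefore holds
with $\nu$ uniform on $R$, and with $R$ drawn with probability
proportional to $n^\alpha\Lambda(R)$. We regard $\nu$ as a probability
measure on $[0,1]$ and find its limit in three steps.

First, \emph{the limit depends on $\tau$ only through $\gamma$}. Put
\begin{equation}
B_l=\sum_{k=0}^{l-1}u_k,\qquad L=\frac1{B_l}\sum_{k\in R}\delta_{k/l},\qquad
\lambda_l=\frac{B_l}{l}\,\Lambda\quad\mbox{on nonempty }R,
\end{equation}
and let $|L|$ be the mass of $L$. Summing the identity
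$\sum_{k=0}^ju_k\Pr(\tau>j-k)=1$ over $0\le j\le2l-2$ shows that
$\lambda_l$ has total mass at most $2$. By regular variation,
$B_l^{-1}\sum_{k<l}u_k\delta_{k/l}$ converges to $\gamma t^{\gamma-1}dt$
on $[0,1]$. Hence, for continuous $f_1,\ldots,f_q$,
\begin{equation}
\int\prod_{i=1}^q\Big(\int f_i\,dL\Big)d\lambda_l\to
\sum_{\pi}\int_{0<t_1<\cdots<t_q<1}\prod_{i=1}^qf_{\pi(i)}(t_i)
\prod_{i=1}^{q-1}\gamma(t_{i+1}-t_i)^{\gamma-1}\,dt_1\cdots dt_q ,
\end{equation}
where $\pi$ runs over permutations. Ordering the $q$ points also gives
$\int|L|^qd\lambda_l\le q!$, with equality for $q=1$. Thus
$|L|\lambda_l$ is a probability law for $L$, whose moments converge and
grow slowly enough to determine the limit. It converges weakly to a law
that depends only on $\gamma$.

For bounded continuous $F$, the mean of $F(\nu)$ is
$\int|L|^\alpha F(L/|L|)\,d\lambda_l$ divided by
$\int|L|^\alpha d\lambda_l$. The region $|L|<\delta$ contributes at most
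$2\delta^\alpha\sup|F|$ to the first integral. Outside that region,
$|L|^{\alpha-1}F(L/|L|)$ is bounded and continuous. Both integrals
therefore converge to limits that depend on $\tau$ only through
$\gamma$. The second is at least $2^{\alpha-1}$ by Jensen's inequality,
so the ratio converges too.

Second, \emph{a suitable choice of $\tau$ is solvable}. Put
$\rho=1-\gamma$ and take the Sibuya law
\begin{equation}
\Pr(\tau=g)=\frac{\gamma(\rho)_{g-1}}{g!},\qquad
\Pr(\tau\ge g)=\frac{(\rho)_{g-1}}{(g-1)!},\qquad u_n=\frac{(\gamma)_n}{n!}.
\end{equation}
We adapt the known link between this law and the Chinese restaurant
process \cite{PIT}. Start with two tables, labeled $0$ and $1$, with one
customer at each. Suppose that $j$ further customers have arrived and
have opened $k$ new tables. The next customer joins a table having $g$
occupants with probability $(g-\gamma)/(N+j)$, and opens a new one with
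probability $\gamma(1+\alpha+k)/(N+j)$. These probabilities sum to one
for $N=2-(1-\alpha)\gamma$. Each new table receives an independent label,
uniform on $(0,1)$.

Let $\theta_k=\gamma^k(1+\alpha)_k$. Among the first $q$ arrivals, the
probability that $i$ specified ones sit at table $0$, $j$ specified ones
sit at table $1$, and the others form $k$ specified groups of sizes
$n_1,\ldots,n_k$ at new tables, is
\begin{equation}\label{crp}
\frac{(\rho)_i(\rho)_j\,\theta_k}{(N)_q}\prod_{m=1}^k(\rho)_{n_m-1}.
\end{equation}
After $l-1$ arrivals, list the table sizes by increasing label. To find
the probability of the list $g_0,\ldots,g_n$, multiply Eq.~(\ref{crp})
by the number $(l-1)!/[(g_0-1)!\,g_1!\cdots g_{n-1}!\,(g_n-1)!]$ of
seatings, and by the probability $1/(n-1)!$ of the order of the new
tables. The result is
\begin{equation}
\frac{(l-1)!}{(N)_{l-1}}\,\frac{(1+\alpha)_{n-1}}{(n-1)!}\,\Lambda(R).
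\end{equation}
The required law, proportional to $n^\alpha\Lambda(R)$, differs from
this by the factor $n^\alpha(n-1)!/(1+\alpha)_{n-1}$ and a
normalization. The factor is bounded and tends to $\Gamma(1+\alpha)$ as
$n\to\infty$. Moreover $n\to\infty$ almost surely as $l\to\infty$,
because the probabilities of opening a table have a divergent sum. The
two laws thus give the same limit for $\nu$.

Third, \emph{we identify this limit}. By Eq.~(\ref{crp}), the labels
$y_1,y_2,\ldots$ of the tables chosen by successive arrivals are
exchangeable. By de Finetti's theorem, their empirical distribution
converges to a random probability $\Pi$ on $[0,1]$, given which they are
independent with law $\Pi$. The position $k_i$ is the number of
customers at the $i$ tables with the smallest labels. When $i/n\to y$,
the $i$th smallest label tends to $y$, so $k_i/l\to\Pi([0,y])$ at every
continuity point. Hence $\nu$ converges to the distribution of
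$\Pi([0,y])$ with $y$ uniform on $(0,1)$. Taking the mean and the
variance over $y$, and using the symmetry $y\to1-y$, we obtain in the
limit
\begin{equation}\label{xiw}
\xi=-\int t\,\Pi(dy),\qquad w=\iint K(y,y')\,\Pi(dy)\Pi(dy'),
\end{equation}
where $t=y-\frac12$ and $K(y,y')=\min(y,y')-yy'$. Since $\xi$ and $w$
are bounded, their moments converge as well.

Finally, consider the monotone map $G$ that gives $G(Q_k)$ an exact GR
law. It can be normalized so that $G(x)/x\to1$. For each $\eta>0$ we
then have $|G(x)-x|\le\eta x+{\rm const}$. The series is ergodic with
infinite mean, so $\sum_{k\le l}Q_k/l\to\infty$ almost surely. It
follows that $\sum_{k\le l}|G(Q_k)-Q_k|/\sum_{k\le l}Q_k\to0$, and the
limits of $\mu$ and $\sigma$ are unchanged.

\subsection{The variability under long-range correlations}

By Eq.~(\ref{xiw}), the moments in Eq.~(\ref{musig}) involve only the
first four arrivals:
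\begin{gather}
\E\xi^2=\E\,t_1t_2,\qquad \E w=\E K(y_1,y_2),\qquad \E\xi^4=\E\,t_1t_2t_3t_4,\nonumber\\
\E w\xi^2=\E\,K(y_1,y_2)t_3t_4,\qquad \E w^2=\E\,K(y_1,y_2)K(y_3,y_4).
\end{gather}
We sum over their seatings with the weights (\ref{crp}). At the two
initial tables $K=0$ and $t=\mp\frac12$. Two factors $t$ placed at these
tables contribute $[2(\rho)_2-2\rho^2]/4=\rho/2$ in total. Four factors
contribute $[2(\rho)_4-8\rho(\rho)_3+6(\rho)_2^2]/16=3(\rho)_2/4$, and
an odd number contribute zero. At the new tables we need
$K(y,y)=2\int_0^1K(y,y')dy'=y(1-y)$, together with the following
averages over independent uniform labels:
\begin{gather}
\langle t^2\rangle=\tfrac1{12},\qquad\langle t^4\rangle=\tfrac1{80},\qquad
\langle K(y,y)\rangle=\tfrac16,\qquad\langle K(y,y)^2\rangle=\tfrac1{30},\nonumber\\
\langle K(y,y)t^2\rangle=\tfrac1{120},\qquad
\langle K(y,y')^2\rangle=\tfrac1{90},\qquad\langle K(y,y')tt'\rangle=\tfrac1{720}.
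\end{gather}
A factor $t$ that is alone at a new table averages to zero. Collecting
the other seatings gives
\begin{subequations}
\begin{align}
(N)_2\,\E w&=\frac{\theta_1\rho}{6}+\frac{\theta_2}{12}=\frac U{12},\qquad\quad
(N)_2\,\E\xi^2=\frac\rho2+\frac{\theta_1\rho}{12}=\frac V{12},\\
(N)_4\,\E\xi^4&=\frac{3(\rho)_2}{4}+6\,\frac\rho2\,\frac{\theta_1\rho}{12}
+\frac{\theta_1(\rho)_3}{80}+\frac{3\theta_2\rho^2}{144},\\
(N)_4\,\E w\xi^2&=\frac\rho2\Big(\frac{\theta_1\rho}{6}+\frac{\theta_2}{12}\Big)
+\frac{\theta_1(\rho)_3}{120}+\frac{2\theta_2(\rho)_2}{240}
+\theta_2\rho^2\Big(\frac1{72}+\frac2{720}\Big)+\frac{\theta_3\rho}{144},\\
(N)_4\,\E w^2&=\frac{\theta_1(\rho)_3}{30}+\frac{4\theta_2(\rho)_2}{60}
+\theta_2\rho^2\Big(\frac1{36}+\frac2{90}\Big)
+\theta_3\rho\Big(\frac2{72}+\frac4{120}\Big)+\frac{\theta_4}{144}.
\end{align}
\end{subequations}
In the last line, for example, the five terms come from the group sizes
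$4$, $3+1$, $2+2$, $2+1+1$ and $1+1+1+1$. Expansion in powers of
$\gamma$ yields
\begin{equation}\label{comb}
(N)_4\Big[\E w^2+\alpha\,\E w\xi^2+\frac{\alpha(1+\alpha)}6\E\xi^4\Big]=\frac{(1+\alpha)\,r}{1440},
\end{equation}
with $r$ as in Eq.~(\ref{r}). Equation~(\ref{musig}) now gives
$\mu=D/[12(N)_2]>0$ and Eq.~(\ref{long}). Setting $\gamma=0$ in
Eq.~(\ref{long}) returns $\beta_{\rm sr}^2$. At $\gamma=1$ we have
$V=0$, $U=D=(1+\alpha)_2$ and $r=10(2+\alpha)_3$, so $\beta=0$.

It remains to prove the monotonicity. Put $f=\beta^2/(1-\alpha)$,
$c=(1-\alpha)(2-\alpha)$ and $h=N(N+1)/[(N+2)(N+3)]$. With primes now
denoting derivatives in $\gamma$,
\begin{equation}\label{der}
D^3f'=\frac{1+\alpha}{10}\big[h(r'D-2cr)+h'rD\big]
-\alpha(1-\alpha)V(cV-V'D)-\alpha(1+\alpha)D(12+12\alpha\gamma+c\gamma^2).
\end{equation}
Here $0<h\le3/10$, $h'<0$, $V'<0$ and $V\ge6(1-\gamma)$, while $r>0$ by
Eq.~(\ref{comb}). The coefficients of $r=\sum_jr_j\gamma^j$ satisfy
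$r_1\ge96$, $r_2\le145\alpha$, $r_3\le24\alpha$ and $r_4\le0$. Also
$r_1-120c=48+90\alpha-42\alpha^2$. Therefore
\begin{equation}
r'D-2cr=6\alpha(r'-120c)-c\gamma(r_1-r_3\gamma^2-2r_4\gamma^3)
\le6\alpha(48+90\alpha+362\alpha\gamma).
\end{equation}
We insert this into Eq.~(\ref{der}) and use
$D(1+\alpha\gamma)\ge6\alpha+c\gamma+6\alpha^2\gamma$ to obtain
\begin{equation}
\frac{D^3f'}{\alpha(1+\alpha)}\le8.64-55.8\alpha
+\gamma\,(65.16\alpha-72\alpha^2-12c)-36c\,\frac{1-\alpha}{1+\alpha}(1-\gamma)^2 ,
\end{equation}
where the decimal coefficients are exact. There are two cases.

Let $\alpha\ge1/5$. The quadratic $84\alpha^2-89.16\alpha+24$ has
negative discriminant, which means that
$65.16\alpha-72\alpha^2-12c<12\alpha$. The right hand side is then at
most $8.64-43.8\alpha<0$.

Let $\alpha\le1/5$. Now $c\ge1.44$ and $(1-\alpha)/(1+\alpha)\ge2/3$, so
the right hand side is at most
$8.64+9.36\alpha-17.28\gamma-34.56(1-\gamma)^2$. The minimum over
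$\gamma$ of $17.28\gamma+34.56(1-\gamma)^2$ is $15.12$, and
$8.64+9.36\alpha<11$. The bound is again negative.

Thus $f'<0$ for all $0<\alpha<1$ and $0\le\gamma\le1$.

\subsection{The distribution of $\beta_W$ for independent energies}

Let $X_i$ and $Y_i$ be the averages of $\kappa_1$ and $\kappa_1^2$ over
the 35 windows preceding event $i$. Then $\beta_W^2=\bar Y/\bar X^2-1$,
where bars denote averages over $i=1,\ldots,W$. The pairs $(X_i,Y_i)$
are bounded, stationary and finitely dependent, so they obey the central
limit theorem \cite{HR}.

Since the energies are unbounded, the following occurs with positive
probability for any $T$: throughout a given finite stretch, each energy
exceeds $T$ times the sum of the earlier ones. Every window in such a
stretch has $\kappa_1\le1-p_l<1/T$. In particular, $\kappa_1$ is not
constant, and $\beta_*^2\equiv\E Y/(\E X)^2-1>0$. Linearization gives
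\begin{equation}
\sqrt W(\beta_W-\beta_*)=\frac{\sqrt W(\bar H-\E H)}{2\beta_*(\E X)^2}+o(1),
\qquad H_i=Y_i-2\,\frac{\E Y}{\E X}\,X_i ,
\end{equation}
where the remainder vanishes in probability. The limit is Gaussian, and
we must show that its variance $s^2$ is not zero.

We use the standard martingale decomposition. Let $I_i$ be the
conditional mean of $\sum_{j\ge1}(H_{i+j}-\E H)$ given the events before
$i$. Only finitely many terms contribute, so $I_i$ is bounded. The
variables $d_i=H_i-\E H+I_i-I_{i-1}$ are stationary martingale
differences, and $s^2=\E d_i^2/[4\beta_*^2(\E X)^4]$. If $s=0$, then
$\sum_{i=1}^W(H_i-\E H)=I_0-I_W$ is almost surely bounded, uniformly in
$W$. But $\E H=-\E Y<0$, while on the stretches described above all
$H_i$ are arbitrarily close to zero. The sum therefore exceeds
$W\E Y/2$ with positive probability for every $W$. This contradiction
proves $s>0$.

Finally, let $\beta_0=\beta_*-zs_W$ and $A=xs_W$, and use bins of
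half-width $\eta s_W$. As $W\to\infty$, the left hand side of
Eq.~(\ref{ft}) tends to
\begin{equation}
\frac{\Phi(x-z+\eta)-\Phi(x-z-\eta)}{\Phi(-x-z+\eta)-\Phi(-x-z-\eta)} .
\end{equation}
As $\eta\to0$ this becomes $e^{2zx}=\exp(2zA/s_W)$, which proves
Eq.~(\ref{slope}).
\end{widetext}

\end{document}
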